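\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand\calP{\mathcal{P}}
\newcommand\calS{\mathcal{S}}
\newcommand\cee{\mathfrak{c}}
\newcommand\CH{\mathsf{CH}}
\newcommand\cl{\operatorname{cl}}
\newcommand\Int{\operatorname{int}}
\newcommand\ind{\operatorname{ind}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\preim{^{-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hurewicz' theorem for $F$-spaces]
      {Hurewicz' theorem for compact $F$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hart and van Mill used the Continuum Hypothesis to represent every
$n$-dimensional compact $F$-space of weight~$\cee$ as an at most
$2^n$-to-$1$ image of a zero-dimensional compact space of weight~$\cee$.
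We give a short proof that takes nothing from dimension theory beyond the
definition of covering dimension.
It lowers the bound from $2^n$ to the optimal value~$n+1$, and so answers a
question of theirs.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Hurewicz, \cite{Hurewicz}, a compact metrizable space has
dimension at most~$n$ precisely when it is an at most $(n+1)$-to-$1$
continuous image of a zero-dimensional compact metrizable space.
This note is about the following non-metrizable counterpart, which is the main
result of Hart and van Mill's paper~\cite{HvM}.

\begin{thm}[$\CH$]
Every compact $F$-space of weight~$\cee$ and finite dimension~$n$ is the image
of a zero-dimensional compact space of weight~$\cee$ under a continuous map
whose fibers have at most $2^n$~points.
\end{thm}

The proof in~\cite{HvM} rests on a base of regular open sets such that no
point is on more than $n$ of their boundaries; the preimage is the Stone space
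of the Boolean algebra that this base generates.
The base is built in $\omega_1$ steps.
Each step is itself a recursion of length~$\omega_1$, which moves through a
closed and unbounded set of metrizable quotients and applies the sum,
decomposition and separation theorems of dimension theory there.
A second proof sketched in~\cite{HvM} starts from the same base, and we know
of no others.
Hart and van Mill asked whether $2^n$ can be replaced by~$n+1$.

We do without the base.
We start with a standard zero-dimensional preimage, whose fibers may be very
large, and discard points from it.
For a given finite clopen partition one can discard so much that every fiber
meets at most $n+1$ of the pieces, while no fiber becomes empty.
Doing this once for each partition yields the following.

\begin{thm}[$\CH$]
Every compact $F$-space of weight~$\cee$ and finite dimension~$n$ is the image
of a zero-dimensional compact space of weight~$\cee$ under a continuous map
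whose fibers have at most $n+1$~points.
\end{thm}

Since $n+1\le2^n$, this contains the theorem of Hart and van Mill, and it
answers their question.

Several ideas in the argument are old.
Using the $F$-space property to carry a recursion past countable limit stages
is the method of~\cite{HvM}.
Treating the bound on the fibers as a list of requirements, each of which is
easy to meet, is in the spirit of Kuratowski's category proof of Hurewicz'
theorem, \cite{Kuratowski}.
Cutting down a set-valued map by shrinking a cover of its domain is familiar
from the selection theorems of Michael, \cite{Michael}, and, with the
bound~$n+1$, of \v{C}oban, \cite{Coban}.
No result from these papers is used.

Section~\ref{sec.zero} contains two elementary facts about zero-sets and
Section~\ref{sec.thin} has the construction.
In Section~\ref{sec.dim}, which is not needed for the proof, we deduce that
$n+1$ is best possible and that $\dim$, $\ind$ and $\Ind$ agree on our spaces.

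\subsection*{Some preliminaries}

Compact spaces are Hausdorff.
In a compact space the zero-sets are the closed $G_\delta$-sets; they are
preserved by finite unions, countable intersections and continuous preimages.
Their complements, the cozero-sets, form a base.
A compact space is an \emph{$F$-space} if separated $F_\sigma$-sets in it have
disjoint closures; we need this only for disjoint cozero-sets.

A family has \emph{order} at most~$m$ if no point belongs to more than $m$ of
its members, and $\dim X\le n$ means that each finite open cover of~$X$ can be
refined by an open cover of order at most~$n+1$.
If $X$ is compact and $\dim X\le n$ then for every open cover $\{U_i:i<k\}$
there is a cover $\{F_i:i<k\}$ by zero-sets, of order at most~$n+1$ as an
indexed family, with $F_i\subseteq U_i$ for all~$i$.
Indeed, assign each member of a refinement of order at most~$n+1$ to one~$U_i$
that contains it, and let $V_i$ be the union of the sets assigned to~$U_i$.
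By normality $\{V_i:i<k\}$ has a closed shrinking, and Urysohn's lemma
enlarges its members to zero-sets $F_i\subseteq V_i$.

Finally, if $g:K\to X$ is a continuous map between compact spaces and $\calS$
is a nonempty chain of closed subsets of~$K$ then, because fibers are compact,
\begin{equation}\label{eq.chain}
g\Bigl[\bigcap\calS\Bigr]=\bigcap_{S\in\calS}g[S]. \tag{$*$}
\end{equation}

\section{Zero-sets}
\label{sec.zero}

The $F$-space property enters only through the first lemma.
It is a form of the known fact that the ideals~$O^p$ of an $F$-space are
prime, see~\cite[Theorem~14.25]{GJ}.

\begin{lemma}\label{lemma.interiors}
If finitely many zero-sets cover a compact $F$-space then so do their
interiors.
\end{lemma}

\begin{proof}
By induction it suffices to show that
$\Int(A\cup B)\subseteq\Int A\cup\Int B$ for zero-sets $A$ and~$B$.
Let $x\in W\subseteq A\cup B$, where $W$ is a cozero-set.
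The cozero-sets $W\setminus A$ and $W\setminus B$ are disjoint, so $x$ is
outside the closure of one of them, say $x\notin\cl(W\setminus A)$.
Then $W\setminus\cl(W\setminus A)$ is a neighbourhood of~$x$ that is contained
in~$A$.
\end{proof}

The second lemma records a property of the usual zero-dimensional preimage of
a compact space.

\begin{lemma}\label{lemma.start}
Let $X$ be a compact space of weight at most~$\aleph_1$.
There are a closed subset~$K$ of~$(2^\omega)^{\omega_1}$ and a continuous
surjection $g:K\to X$ that maps zero-sets of~$K$ to zero-sets of~$X$.
\end{lemma}

\begin{proof}
Embed $X$ in $[0,1]^{\omega_1}$.
Let $h:(2^\omega)^{\omega_1}\to[0,1]^{\omega_1}$ be the $\omega_1$th power of
a continuous surjection $2^\omega\to[0,1]$, put $K=h\preim[X]$, and let $g$ be
the restriction of~$h$ to~$K$.

If $B$ is a basic clopen box in $(2^\omega)^{\omega_1}$ then $h[B]$ is a
product of closed subsets of~$[0,1]$, all but finitely many of them equal
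to~$[0,1]$.
Hence $g[B\cap K]=h[B]\cap X$ is a zero-set of~$X$.
Clopen subsets of~$K$ are finite unions of such sets $B\cap K$, so their
images are zero-sets too.
Every zero-set of~$K$ is the intersection of a decreasing sequence of clopen
sets; now apply~\eqref{eq.chain}.
\end{proof}

\section{Thinning out the preimage}
\label{sec.thin}

Let $X$ be a compact $F$-space of weight at most~$\aleph_1$ with
$\dim X\le n$, and take $g:K\to X$ as in Lemma~\ref{lemma.start}.
Call a subset~$S$ of~$K$ \emph{full} if it is a zero-set of~$K$ and $g[S]=X$.
Thus $K$ is full and, by~\eqref{eq.chain}, so is the intersection of a
countable chain of full sets.
The next lemma deals with one partition.

\begin{lemma}\label{lemma.thin}
Let $S$ be full and let $\calP=\{C_i:i<k\}$ be a partition of~$K$ into
finitely many clopen sets.
There is a full set $T\subseteq S$ such that for every $x\in X$ the set
$T\cap g\preim(x)$ meets at most $n+1$ members of~$\calP$.
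\end{lemma}

\begin{proof}
The sets $g[S\cap C_i]$ are zero-sets that cover~$X$.
By Lemma~\ref{lemma.interiors} their interiors cover~$X$, so there is a cover
$\{F_i:i<k\}$ of~$X$ by zero-sets, of order at most~$n+1$, with
$F_i\subseteq g[S\cap C_i]$ for all~$i$.
Put
\[
T=\bigcup_{i<k}\bigl(S\cap C_i\cap g\preim[F_i]\bigr).
\]
This is a zero-set and $g[T]=\bigcup_{i<k}F_i=X$.
If $T\cap g\preim(x)$ meets~$C_i$ then $x\in F_i$, and that happens for at
most $n+1$ values of~$i$.
\end{proof}

It remains to go through all partitions.

\begin{theorem}\label{thm.main}
Let $X$ be a compact $F$-space of weight at most~$\aleph_1$ with
$\dim X\le n$.
Then $X$ is an at most $(n+1)$-to-$1$ continuous image of a zero-dimensional
compact space of weight at most~$\aleph_1$.
\end{theorem}

\begin{proof}
The space~$K$ has at most $\aleph_1$ clopen sets, so we can list its finite
clopen partitions as $\langle\calP_\alpha:\alpha<\omega_1\rangle$.
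Define a decreasing sequence $\langle S_\alpha:\alpha<\omega_1\rangle$ of full
sets as follows: let $S_0=K$, get $S_{\alpha+1}$ by applying
Lemma~\ref{lemma.thin} to $S_\alpha$ and~$\calP_\alpha$, and take
intersections at limit stages.

Let $Y=\bigcap_{\alpha<\omega_1}S_\alpha$.
This is a closed subset of~$(2^\omega)^{\omega_1}$, and $g[Y]=X$
by~\eqref{eq.chain}.
Any $n+2$ distinct points of~$Y$ lie in distinct members of
some~$\calP_\alpha$.
As they belong to~$S_{\alpha+1}$ they cannot all have the same image.
So the restriction of~$g$ to~$Y$ is the required map.
\end{proof}

If $\CH$ holds and $X$ has weight~$\cee$ then Theorem~\ref{thm.main} applies,
and the weight of~$Y$ is exactly~$\cee$, because a continuous surjection
between compact spaces does not raise weight
(\cite[Theorem~3.1.22]{EngelkingGT}).
This proves both theorems stated in the introduction.

\begin{remark}
The $F$-space property makes the problem easier than it is for metrizable
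spaces, where thinning out can fail.
Let $X$ be the convergent sequence $\omega+1$, let $K$ be the topological sum
of the closures of the even and of the odd numbers, and let $g$ be the natural
map.
Then $\dim X=0$, yet the only full set is $K$ itself and it contains a fiber
with two points.
\end{remark}

\section{The inductive dimensions}
\label{sec.dim}

Hart and van Mill also showed, by a separate recursion, that under~$\CH$ the
functions $\dim$, $\ind$ and $\Ind$ agree on compact $F$-spaces of
weight~$\cee$.
With the bound~$n+1$ this becomes a consequence of the mapping theorem.
The link is the classical easy half of Hurewicz' theorem
(see \cite[Problem~1.7.F]{EngelkingDim}), whose proof we recall.

\begin{lemma}\label{lemma.Ind}
If $f:Y\to X$ is an at most $(n+1)$-to-$1$ continuous surjection between
compact spaces and $Y$ is zero-dimensional then $\Ind X\le n$.
\end{lemma}

\begin{proof}
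We use induction on~$n$, starting at $n=-1$, where $X$ is empty.
Given disjoint closed sets $F$ and~$G$ in~$X$, take a clopen set~$C$ in~$Y$
that contains $f\preim[F]$ and misses~$f\preim[G]$.
The open sets $X\setminus f[Y\setminus C]$ and $X\setminus f[C]$ are disjoint
and contain $F$ and~$G$ respectively, so $L=f[C]\cap f[Y\setminus C]$ is a
partition between $F$ and~$G$.
The restriction of~$f$ to $C\cap f\preim[L]$ maps onto~$L$ and is at most
$n$-to-$1$, hence $\Ind L\le n-1$.
\end{proof}

\begin{corollary}[$\CH$]\label{cor.char}
For a compact $F$-space~$X$ of weight~$\cee$ and a natural number~$n$ the
following are equivalent:
\begin{enumerate}
\item $\dim X\le n$;
\item $X$ is an at most $(n+1)$-to-$1$ continuous image of a zero-dimensional
      compact space;
\item $\Ind X\le n$;
\item $\ind X\le n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm.main} shows that (1) implies~(2), and Lemma~\ref{lemma.Ind}
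that (2) implies~(3).
The inequalities $\dim X\le\ind X\le\Ind X$, which hold for all compact spaces
(see~\cite{EngelkingDim}), close the circle.
\end{proof}

In particular, when $\dim X=n$ the bound $n+1$ cannot be lowered.

\begin{remark}
Some restriction on the weight is necessary.
In~\cite{vanMill} van Mill constructed a compact $F$-space of weight~$\cee^+$
whose three dimensions are not all equal.
If $n$ is its covering dimension then Lemma~\ref{lemma.Ind} shows that it
fails condition~(2) of Corollary~\ref{cor.char}.
\end{remark}

\end{document}
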